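# Optimal universal scheme for indirect quantum control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resetting a quantum actuator $n$ times makes a system coupled to it follow an effective Hamiltonian, with an error of order $1/n$. We show how to implement the same Hamiltonian with an error exponentially small in $\sqrt n$, at the price of a small, flagged probability of failure. The scheme acts only on the actuator and a small memory, never reverses the joint evolution, and uses no knowledge of the joint Hamiltonian beyond a bound $\Lambda$ on its norm. For long times $t$, it reaches error $\epsilon$ with failure probability $p$ in $O\big((\Lambda t)^{3/2}\sqrt{\ln(p/\epsilon)/p}\big)$ operations. We prove that this is optimal among all universal protocols that act on the actuator. At shorter times we determine the optimal cost up to a factor $O(\ln\ln(p/\epsilon))$. Without a flag, the optimal error is of order $(\Lambda t)^3/n^2$.

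## I. Introduction

The quantum systems that hold information best are often the hardest to address. A common remedy is to steer such a system $\mathcal S$ through a more accessible partner, the actuator $\mathcal A$. The coupling that transmits the control also entangles the two, however. It is therefore natural to ask how many operations on $\mathcal A$ are needed to produce an accurate unitary on $\mathcal S$.

Layden, Martín-Martínez and Kempf [1] gave a model-independent way to produce such unitaries. If the pair evolves under $H$ and the actuator is frequently reset to a state $\rho_{\mathcal A}$, the system follows

$$H_{\rm eff}=\operatorname{tr}_{\mathcal A}(H\rho_{\mathcal A}).\tag{1}$$

Varying $\rho_{\mathcal A}$ then turns indirect control into direct control. We set $\hbar=1$, assume $\|H\|\le\Lambda$, and write $T=\Lambda t$. With $n$ resets in a time $t$, the error is $O(T^2/n)$.

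Faster convergence has since been obtained for the closely related Zeno dynamics. Building on Ref. [2], Dizaji *et al.* [3] inserted reflections between measurements, which reduces both the error and the failure probability to $O(T^3/n^2)$. The known ways past second order are unavailable in indirect control:

- Higher-order Zeno sequences [4] evolve backward under $H$, as every product formula beyond second order must [5].
- Multi-product formulas avoid backward evolution when their terms are combined classically [6,7], but they then yield only expectation values.
- Their efficient coherent implementation [8] uses amplitude amplification, which again needs backward evolution.
- Forward evolution can be inverted by pulses [9], but only with access to the whole system.

To our knowledge, $n=O(T^{3/2}/\sqrt\epsilon)$ is thus the best established cost of implementing Eq. (1) to error $\epsilon$ through the actuator alone.

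In this paper, we reduce the dependence on $1/\epsilon$ to a polylogarithm, at any fixed probability of flagged failure. The scheme superposes forward-time pulse sequences. We take from Childs and Wiebe [10] the idea of letting one term dominate such a superposition (see also Ref. [11]), and from Ref. [8] the use of well-conditioned step sizes. We then prove a lower bound for all universal protocols, including those with quantum memory and feedback, which shows that the resulting trade-off is essentially optimal. Earlier limits concern the order of product formulas [5], decoupling of a dephasing qubit by $\pi$ pulses [12], or numerical benchmarks for a known Hamiltonian [13].

## II. The scheme

Let $\mathcal S$ and $\mathcal A$ evolve under a time-independent $H$, and let $\mathcal M$ be a noiseless memory that does not couple to $\mathcal S$. A *protocol of cost $n$* has three stages. It prepares $\mathcal{AM}$ in a pure state $\chi$. It applies instantaneous unitaries on $\mathcal{AM}$ at $n-1$ prescribed instants in $(0,t)$. At time $t$ it measures a projector $\Pi$ on $\mathcal{AM}$, which flags success. Since $\mathcal M$ is arbitrary, this includes resets, intermediate measurements, randomization and feedback.

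We call it a *$(p,\epsilon)$-protocol* for $\rho_{\mathcal A}$ if two conditions hold for every $\mathcal S$, every $H$ with $\|H\|\le\Lambda$, and every input, possibly entangled with a reference:

- It fails with probability at most $p$.
- Conditioned on success, its output is within trace distance $\epsilon$ of the state produced by $U=e^{-iH_{\rm eff}t}$.

The duration is not a free parameter. An uncoupled system evolves freely for as long as the protocol lasts, so the duration must equal $t$ up to $O(\epsilon/\Lambda)$.

Let $|\psi\rangle$ purify $\rho_{\mathcal A}$, using part of $\mathcal M$ if $\rho_{\mathcal A}$ is mixed, and let $R=2|\psi\rangle\langle\psi|-I$. Our building block is the second-order cycle [3,4]

$$W(h)=e^{-iHh/4}\,R\,e^{-iHh/2}\,R\,e^{-iHh/4}.\tag{2}$$

Its generator as $h\to0$ is $H_Z=(H+RHR)/2$. This commutes with $R$, and acts as $H_{\rm eff}$ when the actuator is in $|\psi\rangle$.

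A simple case conveys the idea. For fixed $\tau$, one has $W(\tau/m)^m=e^{-iH_Z\tau}+E/m^2+O(m^{-4})$, with $E$ independent of $m$. We can cancel $E$ by combining a fine sequence of $m_0$ cycles and a coarse one of $m_1$ cycles, with weights proportional to $m_0^2$ and $-m_1^2$. The negative weight is small when $m_0\gg m_1$, so the interference that produces this combination rarely fails.

The full scheme uses $k$ coarse sequences, where $k$ is the least positive integer such that

$$(e+k/T)^k\ge p/\epsilon.\tag{3}$$

Divide $[0,t]$ into $r=\lceil T/k\rceil$ segments of length $\tau=t/r$, and set

$$m_k=6k,\qquad m_j=\Big\lceil\frac{j+1}{j}\,m_{j+1}\Big\rceil\ \ (1\le j<k),\qquad m_0=\Big\lceil m_1\sqrt{17r/p}\Big\rceil.\tag{4}$$

For $0\le j\le k$, define

$$c_j=\prod_{i\ne j}\Big(1-\frac{m_i^2}{m_j^2}\Big)^{-1},\qquad \gamma=\sum_j|c_j|.\tag{5}$$

Each segment proceeds as follows.

1. Prepare the actuator in $|\psi\rangle$, and an index register in $\sum_j\sqrt{|c_j|/\gamma}\,|j\rangle$.
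2. Conditioned on $|j\rangle$, apply the reflections that produce $U_j=W(\tau/m_j)^{m_j}$. Every branch lasts exactly $\tau$, so only the reflections are controlled, and $H$ acts throughout.
3. Test whether the actuator is in $|\psi\rangle$ and the register is in $\sum_j\operatorname{sgn}(c_j)\sqrt{|c_j|/\gamma}\,|j\rangle$.

The protocol succeeds if all $r$ tests pass. The index register has $\lceil\log_2(k+1)\rceil$ qubits and can be reused.

## III. Main Result

The optimal cost is governed by

$$N=\sqrt{k(T+k)^3/p}.\tag{6}$$

**Theorem.** *Let $T\ge1$, $0<p\le1/2$ and $0<\epsilon\le p/500$. For every actuator of dimension at least two and every state $\rho_{\mathcal A}$:*

*(i) The scheme of Sec. II is a $(p,\epsilon)$-protocol of cost*

$$n\le75N+14\,k(T+k)\ln k.\tag{7}$$

*(ii) Every $(p,\epsilon)$-protocol has cost $n=\Omega(N)$, with an absolute implied constant. This holds even if the protocol is required to work only for three-level systems.*

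We prove the theorem in Sec. V. To read it, put $L=\ln(p/\epsilon)$, and note that $k\le\lceil L\rceil$. The second term of Eq. (7) is at most $14N\sqrt{pk/(T+k)}\,\ln k$. The two bounds therefore always agree up to a factor $O(\ln L)$.

For long times, $T\ge L\ln^2L$, we have $k=\Theta(L)$ and the bounds agree up to a constant. The optimal cost is then

$$n=\Theta\!\left(T^{3/2}\sqrt{\frac{\ln(p/\epsilon)}{p}}\right).\tag{8}$$

In this regime, the best error at a given failure probability falls as a Gaussian in $n$, namely $\epsilon=p\exp[-\Theta(pn^2/T^3)]$.

For fixed $T$ and $p$, we have $k\sim L/\ln L$ as $\epsilon\to0$. The scheme then achieves $\epsilon=\exp[-\Omega(\sqrt{n\ln n})]$, compared with $O(1/n)$ in Ref. [1] and $O(1/n^2)$ in Ref. [3]. No protocol does better than $\exp[-O(\sqrt n\ln n)]$.

The flag is indispensable. A protocol with no flag and error $\epsilon\le10^{-3}$ is a $(500\epsilon,\epsilon)$-protocol, so part (ii) gives

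$$\epsilon=\Omega(T^3/n^2).\tag{9}$$

Repeating the cycle (2) attains this order. Memory and feedback thus cannot remove the second-order error, although they can convert almost all of it into an announced failure.

The reduction to direct control in Ref. [1] carries over. A control sequence with $s$ pieces, each with its own $\rho_{\mathcal A}$, is implemented by running the scheme on each piece with parameters $p/s$ and $\epsilon/s$.

## IV. Example

Consider the oscillator steered by a qubit in Ref. [1], with the coupling held constant:

$$H=\nu a^\dagger a+\frac{\omega_0}{2}\sigma_z+gX\otimes\mathbf n\cdot\boldsymbol\sigma,\qquad X=\frac{a+a^\dagger}{2},\qquad|\mathbf n|=1.\tag{10}$$

Up to a constant, $H_{\rm eff}=\nu a^\dagger a+g\langle\mathbf n\cdot\boldsymbol\sigma\rangle X$. For pure $\rho_{\mathcal A}$, the pulse $R$ is a $\pi$ rotation about the qubit's Bloch vector, up to a phase.

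Although $H$ is unbounded, the theorem applies after a truncation of the kind studied in Ref. [14]. Suppose the input has at most $d_0$ quanta, and truncate at $d=d_0+J$ quanta. Work in the interaction picture of the free Hamiltonian and the pulses. Each order of the Dyson series adds at most one quantum, and the coupling has norm at most $|g|\sqrt d$ on states with fewer than $d$ quanta. Hence, for any pulse sequence, truncation changes the final state by at most

$$\frac{2(|g|t\sqrt d)^J}{J!}\le2e^{-J}\qquad\text{if } J\ge\max(d_0,\,2e^4g^2t^2).$$

The same estimate holds for the target evolution.

Now fix $t$, $p$, $d_0$ and the parameters of $H$, and let $\epsilon\to0$. It suffices to take $J=O(L)$, for which the truncated Hamiltonian has norm $O(L)$. Equation (7) gives $n=O(L^2\ln L)$, where the reset scheme uses of order $1/\epsilon$ operations.

## V. Error analysis

### A. Accuracy and cost of the scheme

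We first bound the weights, which determine the failure probability. Equation (4) gives

$$(j+1)m_{j+1}\le jm_j<(j+1)m_{j+1}+j\qquad(1\le j<k).$$

Thus $jm_j$ is nonincreasing for $j\ge1$, and

$$6k\le m_j\le m_1/j,\qquad m_1\le7k^2.\tag{11}$$

Monotonicity also implies $|1-m_i^2/m_j^2|\ge|1-j^2/i^2|$ for $i,j\ge1$. Moreover,

$$\prod_{\substack{1\le i\le k\\ i\ne j}}\Big|1-\frac{j^2}{i^2}\Big|=\frac{(k-j)!\,(k+j)!}{2\,(k!)^2}\ge\frac12 .$$

Put $\mu=m_1^2/m_0^2$, so that $\mu\le p/(17r)\le1/34$. For $j\ge1$ we obtain

$$|c_j|\le\frac{2m_j^2}{m_0^2-m_j^2}\le\frac{2\mu}{(1-\mu)j^2},$$

and these bounds sum to at most $4\mu$. The $c_j$ are the Lagrange weights for extrapolating to zero from the points $x_j=\tau^2/m_j^2$, so $\sum_jc_j=1$. Therefore

$$\gamma\le1+8\mu.\tag{12}$$

We next bound the extrapolation error. The Taylor coefficients of $W(h)$ have norm at most $\Lambda^l/l!$. Those of $\log W(h)$ are therefore majorized by the coefficients of

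$$-\ln(2-e^y)=y+y^2+y^3+\cdots,\qquad y=\Lambda|h|<\ln2 .$$

Since $W(-h)=W(h)^{-1}$, the logarithm is odd in $h$. So $\log W(h)=hG(h^2)$, with $G$ analytic and $G(0)=-iH_Z$.

At $y=1/2$, the majorant's terms of order three and higher sum to less than $0.3$. On the circle $|x|=\xi:=1/(4\Lambda^2)$, we thus have $\|G(x)+iH_Z\|\le0.6\Lambda$. Because $H_Z$ is Hermitian and $\Lambda\tau\le k$, the function $f(x)=e^{\tau G(x)}$ satisfies $\|f(x)\|\le e^{0.6k}\le2^k$ on this circle.

Let $\theta=\Lambda\tau/k\le\min(1,T/k)$. By Eq. (11), $x_j\le\theta^2\xi/9$ for $j\ge1$, and $x_0=\mu x_1$. We have $U_j=f(x_j)$ and $f(0)=e^{-iH_Z\tau}$, and the residue theorem gives

$$f(0)-\sum_jc_jU_j=\frac1{2\pi i}\oint_{|z|=\xi}\frac{f(z)}{z}\prod_{j=0}^k\frac{x_j}{x_j-z}\,dz .$$

The norm $\delta$ of this difference obeys

$$\delta\le2^k\,\frac\mu8\Big(\frac{\theta^2}{8}\Big)^k\le\frac{\mu\epsilon}{8p},\tag{13}$$

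where we used $4/\theta^2\ge e+k/T$ and Eq. (3).

A successful segment applies $V/\gamma$ to $\mathcal S$, where $V=\langle\psi|\sum_jc_jU_j|\psi\rangle$ is within $\delta$ of $e^{-iH_{\rm eff}\tau}$. Hence

$$\|V^r-U\|\le(1+\delta)^r-1\le2r\delta\le\epsilon/68 .$$

The success probability is at least

$$\gamma^{-2r}(1-\epsilon/68)^2\ge1-16r\mu-\epsilon/34\ge1-p.$$

For a pure input $\varphi$, the trace distance between the conditional output and the target equals the distance from $U\varphi$ to the line spanned by $V^r\varphi$. This is at most $\epsilon/68$. Mixed inputs follow by purification.

Finally, count every instant at which any branch is pulsed or a test is made. By Eq. (11),

$$n\le r\big[1+2m_0+2m_1(1+\ln k)\big]\le rk^2\big(75\sqrt{r/p}+14\ln k\big).$$

Inserting $r\le(T+k)/k$ proves part (i).

### B. Limits on any protocol

The obstruction is that, between two operations on the actuator, the coupling briefly populates a level which the target dynamics leaves empty. We expose this population by making the energy of that level complex.

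Let $C$ be a unitary on $\mathcal A$ that shifts an eigenbasis of $\rho_{\mathcal A}$ cyclically (bilaterally in infinite dimension). Then $\operatorname{tr}(C\rho_{\mathcal A})=0$. For a system with levels $|0\rangle,|1\rangle,|2\rangle$, take

$$H=-\omega|2\rangle\langle2|+g\big(|2\rangle\langle1|\otimes C+|1\rangle\langle2|\otimes C^\dagger\big).\tag{14}$$

Here $\|H\|\le|\omega|+|g|$ and $H_{\rm eff}=-\omega|2\rangle\langle2|$. The target leaves $|0\rangle$ and $|1\rangle$ unchanged.

Fix a $(p,\epsilon)$-protocol of cost $n$, and pass to the frame that follows its control unitaries. In this frame $C$ becomes a unitary $C(s)$ on $\mathcal{AM}$ that is constant on each of $n$ intervals. We keep the symbol $\Pi$ for the transformed projector. The state $|0\rangle\chi$ is stationary, while $|1\rangle\chi$ evolves into $|1\rangle v(s)+|2\rangle w(s)$, with

$$\dot v=-igC(s)^\dagger w,\qquad\dot w=i\omega w-igC(s)v,\qquad v(0)=\chi,\quad w(0)=0.\tag{15}$$

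Define

$$q=\langle\chi|\Pi|\chi\rangle,\qquad u(\omega,g)=\langle\chi|\Pi|v(t)\rangle .$$

The number $q$ is the success probability for the input $|0\rangle$. It is at least $1-p$ and does not depend on $H$. The function $u$ is entire. For real $g$,

$$\frac{d}{ds}\big(\|v\|^2+\|w\|^2\big)=-2\operatorname{Im}\omega\,\|w\|^2,\tag{16}$$

so $|u|\le1$ whenever $\operatorname{Im}\omega\ge0$.

For the input $(|0\rangle+|1\rangle)/\sqrt2$, the unnormalized output on success has matrix elements $q/2$ and $u/2$ in positions $00$ and $10$. After normalization, both must lie within $\epsilon$ of $1/2$. Therefore

$$|u-q|\le4\epsilon\qquad\text{for real }|\omega|,|g|\le\Lambda/2.\tag{17}$$

**Accuracy forces the loss at imaginary energy to be small.** Suppose that, for some $\lambda>0$ and $D\ge1$,

$$|u-q|\le p\,e^{-4D}\qquad\text{for real }|\omega|,|g|\le\lambda.\tag{18}$$

Fix $0\le g\le\lambda$, and consider $\phi(\omega)=(q-u)/(2p+q-u)$. In the upper half-plane $\operatorname{Re}(p+q-u)\ge0$. Hence the denominator has modulus at least $p$, and $\phi$ is analytic with $|\phi|\le1$. On $[-\lambda,\lambda]$ we have $|\phi|\le e^{-4D}$.

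The two-constants theorem [15] states that such a function obeys $|\phi(z)|\le e^{-4D\vartheta/\pi}$, where $\vartheta$ is the angle that the interval subtends at $z$. For $z=i\kappa$ with $0<\kappa\le\lambda D$,

$$\vartheta\ge2\arctan(1/D)\ge\pi/(2D).$$

Thus $|\phi(i\kappa)|\le e^{-2}<1/5$. Since $q-u=2p\phi/(1-\phi)$, we conclude that

$$|u(i\kappa,g)|\ge1-\tfrac32p\ge e^{-3p}.\tag{19}$$

This step is analogous to the causality bounds on fast light [16].

**Finitely many operations force this loss to be large.** Set $\omega=i\kappa$. Consider an interval of length $\ell$ on which $C(s)=C_0$ is constant, with $\kappa\ell\le1$ and $g\ell\le1$. Measure $s$ from the start of the interval, where the amplitudes are $v_0$ and $w_0$. Integrating Eq. (15) gives

$$w_0-igs\,C_0v_0=w(s)+\int_0^s\big[\kappa+g^2(s-s')\big]w(s')\,ds'.$$

By Young's inequality, the right side has $L^2[0,\ell]$ norm at most $\frac52\|w\|_{L^2}$. For any vectors $x$ and $y$,

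$$\int_0^1\|x+\zeta y\|^2d\zeta=\|x\|^2+\operatorname{Re}\langle x|y\rangle+\tfrac13\|y\|^2\ge\tfrac1{16}\big(\|x\|^2+\|y\|^2\big).$$

Applying this to the left side, with $x=w_0$ and $y=-ig\ell C_0v_0$, yields

$$\int_0^\ell\|w\|^2ds\ge\frac{g^2\ell^3}{100}\big(\|v_0\|^2+\|w_0\|^2\big).$$

By Eq. (16), the norm of the state is multiplied by at most $\exp(-\kappa g^2\ell^3/100)$ over the interval, whatever the state is. Such cubic decay is familiar from hypocoercive systems [17].

Let $n'\ge\max(n,\kappa t,gt)$ be an integer. Adding a uniform grid to the control instants divides $[0,t]$ into at most $2n'$ intervals, each of length at most $t/n'$. Convexity gives $\sum\ell^3\ge t^3/(2n')^2$, so

$$|u(i\kappa,g)|\le\exp\Big(-\frac{\kappa g^2t^3}{400\,n'^2}\Big).\tag{20}$$

**Combining the two estimates.** Choose

$$n'=1000n,\qquad\kappa=\min(\lambda D,\,n'/t),\qquad g=\min(\lambda,\,n'/t).$$

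Equations (19) and (20) give $\kappa g^2t^3\le1200\,p\,n'^2$. If $n'\le\lambda t$, this reads $n'\le1200p\le600$, which is false. Hence $g=\lambda$, and the two possible values of $\kappa$ show that Eq. (18) implies

$$n=\Omega\Big(\min\Big\{\sqrt{(\lambda t)^3D/p},\ (\lambda t)^2/p\Big\}\Big).\tag{21}$$

Since $L>6$, Eq. (17) establishes Eq. (18) with $\lambda=\Lambda/2$ and $D=L/6\ge k/12$. If $k\le51T$, both entries of the minimum are then $\Omega(N)$.

If $k>51T$, the required accuracy is so high that it persists for Hamiltonians of norm larger than $\Lambda$. We show in the Supplemental Material that Eq. (18) then holds with $\lambda t=(k-1)/100$ and $D=(k-1)/4$. Equation (21) gives $n=\Omega(k^2/\sqrt p)=\Omega(N)$, which proves part (ii).

## VI. Discussion & Outlook

The remaining factor $\ln k$ arises because we count the pulses of different branches separately. These pulses act in orthogonal sectors of the memory and could be driven in parallel. Suppose instead that $\mathcal M$ splits into sectors preserved by all control unitaries, and that the cost is the largest number of operations on $\mathcal A$ in any one sector. Equation (20) holds sector by sector, so the lower bound is unchanged. With a fresh index register for each segment, all read at the end, our scheme costs $r(1+2m_0)\le61N$. For this measure of cost, the optimum is $\Theta(N)$ throughout the range of the theorem.

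The gain over Ref. [1] uses additional resources: controlled reflections, a small coherent memory, and a measurement. We also assume instantaneous pulses and Hamiltonian evolution between them. The reset scheme covers Markovian noise on the actuator, which our analysis does not. The lower bound concerns universal protocols with an always-on coupling, so pulses tailored to one known $H$ may evade it. We have not optimized any of the constants.

Two questions remain open. The first is whether the factor $\ln k$ can be removed when every pulse is counted. The second is how the trade-off changes when the actuator decoheres at a finite rate, where resets and reflections may have to be combined.

## Supplemental Material: the range $k>51T$

Write $u=\sum_ju_j$, where $u_j$ is the order-$j$ term of the Dyson series. It is homogeneous of degree $j$ in $(\omega,g)$, and $u_0=q$. We first show that the high-order terms carry a factor of $p$.

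Equation (17) implies Eq. (18) with $\lambda=\Lambda/2$ and $D=1$. Since $T\ge1$, we may apply Eq. (19) at $\kappa=g=1/(2t)$. For these values $\|v(t)\|^2\ge1-3p$, and Eq. (16) gives

$$\|w(t)\|^2+\frac1t\int_0^t\|w\|^2ds\le3p .$$

The time average $\beta$ of $\|w(s)\|$ is thus at most $\sqrt{3p}$.

Define $F(s)=t^{-1}\int_0^sC(s')\,ds'$, which depends only on the protocol. Integrating the first of Eqs. (15) gives $\|v(s)-\chi\|\le\beta/2$. Integrating the second then gives

$$\|F(s)\chi\|\le2\|w(s)\|+\tfrac32\beta .$$

So both $\|F(t)\chi\|$ and the time average of $\|F(s)\chi\|$ are at most $7\sqrt p$. We also have $\|\chi-\Pi\chi\|\le\sqrt p$ and $\|F(t)-F(s)\|\le1$. The time average of $\|[F(t)-F(s)]\Pi\chi\|$ is therefore at most $15\sqrt p$.

Now let $\omega$ and $g$ be arbitrary real numbers, and consider $u_j$ for $j\ge4$, with times $s_1<\dots<s_j$. Integrating over $s_1$ produces the vector $gt\,|2\rangle F(s_2)\chi$ on the right. Integrating over $s_j$ produces the adjoint of $gt\,|2\rangle[F(t)-F(s_{j-1})]\Pi\chi$ on the left. Each of the other $j-2$ Hamiltonians has norm at most $|\omega|+|g|$. The times between $s_2$ and $s_{j-1}$ fill a volume of at most $t^{j-4}/(j-4)!$. Consequently

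$$|u_j|\le105\,p\,\frac{[(|\omega|+|g|)t]^j}{(j-4)!}.$$

We use $1/(j-4)!=24\binom j4/j!\le24(2e/j)^j$ and put $K=2520$. For $|\omega|,|g|\le|z|/t$, this gives

$$|u_j|\le Kp\,(11|z|/j)^j.\tag{22}$$

Let $J=k-1$, so that $J\ge50T\ge50$. The minimality of $k$ in Eq. (3) implies $\epsilon\le p(T/J)^J$. Fix real $\alpha_1,\alpha_2\in[-1,1]$, and set

$$\Gamma(z)=u(\alpha_1z/t,\ \alpha_2z/t)-q .$$

By Eq. (22), the terms of $\Gamma$ of degree at least $J$ sum to at most $2Kp(11|z|/J)^J$ for real $|z|\le J/100$. Together with Eq. (17), this bounds the remaining polynomial on $[-T/2,T/2]$ by

$$4\epsilon+2Kp\,(11T/2J)^J\le3Kp\,(6T/J)^J.$$

By Chebyshev's inequality, a polynomial of degree at most $J$ that is bounded by $B$ on $[-1,1]$ is bounded by $B(2y)^J$ on $[-y,y]$, for $y\ge1$. Taking $y=J/(50T)$, we find for real $|z|\le J/100$ that

$$|\Gamma(z)|\le3Kp\,(0.24)^J+2Kp\,(0.11)^J\le p\,e^{-J},$$

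where the last step uses $J\ge50$. Since $\alpha_1$ and $\alpha_2$ were arbitrary, this is Eq. (18) with $\lambda t=J/100$ and $D=J/4$.
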